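\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
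\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fo}{{\mathfrak o}}
\newcommand{\co}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\sym}{sym}
\newcommand{\cBurn}{\mathcal{B}\mathit{urn}}
\newcommand{\ocBurn}{\overline{\cBurn}}

\begin{document}
\title[Birational types of stacks]{Birational types of Deligne-Mumford stacks and their specialization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Burnside invariant of Kresch and Tschinkel to all smooth separated Deligne-Mumford stacks, over any field of characteristic zero. We show that it specializes in smooth proper families when a special fiber has no teardrops, and that otherwise this can fail in every dimension $\ge 2$.
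\end{abstract}

\maketitle

\section{Introduction}
\label{sec.intro}

Two facts underlie the use of Burnside groups in characteristic zero. The class of a smooth projective variety is a birational invariant, and in a smooth proper family the class of the generic fiber determines that of the special fiber. The second is a theorem of Kontsevich and Tschinkel \cite{KoT}, which followed work of Nicaise and Shinder on stable birational types \cite{NS}. Both hold for varieties with an action of a finite group \cite{BnG}; see \cite{survey} for a recent survey.

The theory for Deligne-Mumford (DM) stacks is due to Kresch and Tschinkel \cite{Bbar}, \cite{KT}. Two stacks are \emph{birationally equivalent}, $\cX\sim\cY$, when a third stack maps to both by representable proper birational morphisms. The main theorem of \cite{KT}, Theorem 8.1 there, is the birational invariance of a class
\[ [\cX]\in \cBurn_n, \]
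a sum over the stabilizer strata of a smooth stack of dimension $n$. It has three hypotheses: the base field contains all roots of unity, $\cX$ is projective, and the generic stabilizer is trivial.

In \cite{KT}, specialization is constructed only on a quotient $\ocBurn_n$, which does not separate birational types. By \cite[Thm.\ 10.11]{KT}, no homomorphism on $\cBurn_n$ is compatible with equivariant specialization for all finite groups. The proof uses singular special fibers, so the analogue of the theorem of Kontsevich and Tschinkel is left undecided. This is the implication
\begin{equation}
\label{eqn.S}
\cX_K\sim\cY_K\quad\Longrightarrow\quad \cX_k\sim\cY_k,
\end{equation}
for smooth proper stacks $\cX$ and $\cY$ over a DVR with fraction field $K$ and residue field $k$ of characteristic zero.

Here we remove the three hypotheses and decide \eqref{eqn.S}. The answer depends on \emph{teardrops}, that is, representable morphisms from the orbifold curves $\PP(1,p)$, $p\ge2$. A proper stack has none exactly when every morphism to it from $\A^1_{\bar k}$ extends to $\PP^1_{\bar k}$. This is so for quotients by finite groups, and for stacks whose coarse moduli space contains no rational curve.

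The results are the following.
\begin{itemize}
\item Over any field of characteristic zero, every smooth separated DM stack of finite type has a birationally invariant class in a group $\cBurn_n^+$. When $\cBurn_n$ is defined it is a direct summand, and the classes of projective orbifolds agree (Proposition \ref{prop.summand} and Theorem \ref{thm.invariance}).
\item The implication \eqref{eqn.S} holds if $\cY_k$ has no teardrops. With no hypothesis at all, $\cX_K\sim\cY_K$ implies $\cX_k^\flat\sim\cY_k^\flat$, where $\flat$ denotes the finest coarsening whose resolutions have no teardrops (Theorem \ref{thm.spec}).
\item The implication \eqref{eqn.S} fails for projective orbifolds in every dimension $n\ge2$. One birational type can have infinitely many smooth limits, even in general type (Theorem \ref{thm.infinite}).
\item The stacks without teardrops form the largest class of special fibers $\cY_k$ for which \eqref{eqn.S} holds and which is stable under passage to the source of a representable morphism (Theorem \ref{thm.sharp}).
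\end{itemize}

The first result, in Sections \ref{sec.groups} and \ref{sec.invariants}, adapts the method of \cite{BnG} and \cite{KT}. The main work is in Sections \ref{sec.teardrops} and \ref{sec.spec}. Resolving a rational map to a proper stack generally requires root constructions as well as blow-ups (see \cite{BV}, \cite{rydh}, \cite{jeon}), and root constructions change birational types. We show that in the absence of teardrops a root of the uniformizer suffices. The volume formula of \cite{KoT}, \cite{BnG}, \cite{KT} can then be applied with values in birational types of stacks.

\section{Modifications and coarsenings}
\label{sec.background}

Let $k$ be a field of characteristic zero. A \emph{stack} is a separated DM stack of finite type over $k$, or over another base when indicated. Smooth stacks have pure dimension but may be disconnected. The \emph{generic gerbe} of an integral stack is the residual gerbe of its generic point.

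A \emph{modification} is a representable proper birational morphism of reduced stacks. A \emph{resolution} is a modification with smooth source. Resolutions exist, functorially for smooth morphisms and field extensions \cite{temkin}. We write $\cX\sim\cY$ when the reduced stacks $\cX$ and $\cY$ have a common modification.

\begin{lemm}[cf.\ {\cite[Lemma 5.11]{KT}}]
\label{lem.relative}
Let $\cK$ and $\cK'$ be integral stacks with representable proper morphisms to a stack $\cX$. Every isomorphism over $\cX$ of their generic gerbes comes from a birational equivalence.
\end{lemm}

\begin{proof}
The isomorphism spreads out to dense open substacks. The closure of its graph in $\cK\times_{\cX}\cK'$ is a common modification.
\end{proof}

We use weak factorization in the following form, derived in \cite{KT} from \cite{AT}. As usual, snc stands for simple normal crossing.

\begin{theo}[{\cite[Thm.\ 4.25, Rmk.\ 4.26]{KT}}]
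\label{thm.wf}
A birational equivalence of smooth stacks $\cX$ and $\cY$ factors into blow-ups with smooth centers and their inverses, where every intermediate stack is a resolution of $\cX$ or of $\cY$. Suppose that snc divisors on $\cX$ and $\cY$ are given, with the same pre-image in a common modification. Then one can require that their pre-images in the intermediate stacks are snc divisors, with which the centers have normal crossing.
\end{theo}

The inertia stack of $\cX$ is denoted by $\cI_{\cX}$. A morphism $g\colon\cX\to\cZ$ has a \emph{kernel} $\ker(g)$, the kernel of $\cI_{\cX}\to g^*\cI_{\cZ}$. This is an open and closed subgroup of $\cI_{\cX}$, trivial exactly when $g$ is representable. For $N\subset \cI_{\cX}$ and $\cW\to\cX$ we write $N_{\cW}$ for the pre-image of $N$ in $\cI_{\cW}$.

We record four standard facts.
\begin{itemize}
\item[(E1)] An extension of a rational map $\cT\dashrightarrow\cZ$ to a normal Noetherian DM stack $\cT$ is unique, and its existence may be checked \'etale locally (cf.\ \cite[Prop.\ 4.5, Cor.\ 4.7]{KT}).
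\item[(E2)] Let $T$ be a normal strictly henselian local scheme and $f\colon T\dashrightarrow\cZ$ a rational map that induces a morphism from $T$ to the coarse moduli space. Over the relevant strict henselization of that space, $\cZ$ is a quotient $[W/G]$ of a finite scheme by a stabilizer group \cite[Lemma 2.2.3]{AV}. So $f$ determines a $G$-torsor on a dense open subset of $T$. Since $W$ is finite, $f$ extends to a larger open subset if and only if the torsor does.
\item[(E3)] Every open and closed subgroup $N\subset\cI_{\cX}$ is the kernel of a \emph{coarsening} $\cX\to\cX\co N$. A morphism $g$ factors through it if and only if $N\subset\ker(g)$. Near a geometric point $x$ with stabilizer $G$, it has the \'etale local form
\[ [U/G]\to[(U/N_x)/(G/N_x)]. \]
For $N=\cI_{\cX}$ it is the coarse moduli space. See \cite[\S 2]{ATW} and Rydh's appendix \cite[Thm.\ A.1.3]{ATW}.
\item[(E4)] Let $\cX'\to\cX$ be representable and proper, and $\cC$ regular of dimension $1$. A lift to $\cX'$ of a morphism $\cC\to\cX$, given at the generic points, extends to $\cC$.
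\end{itemize}
Coarsenings commute with change of the base scheme, since we are in characteristic zero. If $\cW\to\cX$ is a modification, then so is $\cW\co N_{\cW}\to\cX\co N$.

Suppose for the moment that $k$ is algebraically closed, and fix a generator $\zeta_e$ of each $\mu_e$. Let $\cX$ be smooth and $(x,h)\in\cI_{\cX}(k)$, with $h$ of order $e$. A \emph{generic arc} through $(x,h)$ is a morphism
\[ \gamma\colon[\Spec k[[\sigma]]/\mu_e]\to\cX \]
that sends $(0,\zeta_e)$ to $(x,h)$ and sends the open point $\Spec k((s))$, $s=\sigma^e$, to a generic point of $\cX$. Such arcs exist. Choose \'etale coordinates $x_i$ at $x$ that are eigenvectors of $h$, with weights $1\le w_i\le e$, and put $x_i=\sigma^{w_i}\varphi_i(s)$, where the $\varphi_i\in k[[s]]$ are algebraically independent over $k(s)$. By (E1) and (E3), for every morphism $g\colon\cX\to\cZ$ we have
\begin{equation}
\label{eqn.arc}
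(x,h)\in\ker(g)\quad\Longleftrightarrow\quad g\circ\gamma|_{\Spec k((s))}\text{ extends to }\Spec k[[s]].
\end{equation}

\begin{lemm}
\label{lem.lift}
Let $\cX'\to\cX$ be a modification of a smooth stack. Then $\cI_{\cX'}\to\cI_{\cX}$ is proper and surjective, and for every field $F/k$, every $F$-point of $\cX$ lifts to an $F$-point of $\cX'$.
\end{lemm}

\begin{proof}
Properness holds because the inertia stacks are finite over $\cX'$ and $\cX$. Generic arcs over $\bar k$ lift by (E4), which gives surjectivity.

An $F$-point lifts to a scheme that is smooth over $\cX_F$ \cite[(6.3)]{LMB}. So it extends to an $F[[s]]$-point whose generic point lies where the modification is an isomorphism. This lifts by (E4).
\end{proof}

\section{Burnside groups of stacks}
\label{sec.groups}

No assumption on roots of unity is made in this section or the next.

Let $\cG$ be a gerbe over a field $F/k$, with finite geometric stabilizer $H$. Short exact sequences of vector bundles on $\cG$ split. A line bundle on which $H$ acts trivially descends to $F$, so $\Pic(\cG)$ is a subgroup of the character group $H^\vee$. We let $H^\circ\subset H$ be the common kernel of the characters in $\Pic(\cG)$.

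A vector bundle $V$ on $\cG$ is a sum of line bundles if and only if $H^\circ$ acts trivially on it. Indeed, in that case
\[ \bigoplus_{L\in\Pic(\cG)}\Hom(L,V)\otimes_FL\to V \]
is an isomorphism, as one sees over $\overline F$.

For a smooth irreducible stack $\cK$ with generic gerbe $\cG$ we put $A_{\cK}=\Pic(\cG)$. Every $c\in A_{\cK}$ extends to a line bundle $L_c$ on $\cK$, namely the double dual of a coherent extension. As in the action construction of \cite{KT}, we set
\[ \cK_c=\PP(\cO_{\cK}\oplus L_c), \]
the bundle of lines. Its generic stabilizer is $\ker(c)$, so $A_{\cK}\to A_{\cK_c}$ has kernel $\langle c\rangle$. By Lemma \ref{lem.relative}, the choice of $L_c$ does not affect $\cK_c$ up to birational equivalence over $\cK$.

\begin{defi}
\label{def.group}
The abelian group $\cBurn^+_n$ is generated by pairs $(\cK,\alpha)$, where $\cK$ is any smooth irreducible stack of dimension $d\le n$ and $\alpha$ is a sequence of $n-d$ elements of $A_{\cK}$. The relations are as follows.

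\smallskip\noindent
\textbf{(O)} The order of the terms of $\alpha$ is immaterial.

\smallskip\noindent
\textbf{(I)} $(\cK,\alpha)=(\cK',\alpha')$ if a birational equivalence $\cK\sim\cK'$ carries $\alpha$ to $\alpha'$.

\smallskip\noindent
\textbf{(Z)} $(\cK,\alpha)=0$ if some term of $\alpha$ is $0$.

\smallskip\noindent
\textbf{(B)} For $a$, $b\in A_{\cK}$ and a sequence $\beta$ of length $n-d-2$,
\[
(\cK,(a,b,\beta))=(\cK,(a,b-a,\beta))+(\cK,(a-b,b,\beta))+(\cK_{a-b},(b,\beta)).
\]
\end{defi}

\begin{prop}
\label{prop.summand}
If $k$ contains all roots of unity, then the group $\cBurn_n$ of \cite[Defn.\ 7.1]{KT} is a direct summand of $\cBurn_n^+$.
\end{prop}

\begin{proof}
In any one relation, either all the stacks are proper or none is, and the common kernel of the sequence of characters is the same group in every term. So the pairs with $\cK$ proper and $\alpha$ faithful generate a direct summand, presented by the relations among these pairs.

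For such a pair $H$ is abelian, and $\alpha$ generates $A_{\cK}=H^\vee$. Write $A_{\cK}=\bigoplus\Z/n_i\Z$. Trivializing the $n_i$th powers of the generators identifies $\cG$ with $\Spec(F)\times\prod B\mu_{n_i}$. So $\cK$ is linearizable in the sense of \cite{KT}, and by Chow's lemma \cite[Rmk.\ 4.22]{KT} it is birationally equivalent to a projective stack. Conversely, every generator of $\cBurn_n$ is such a pair.

Modulo \textbf{(Z)}, relation \textbf{(B)} is trivial when $\beta$ contains $0$. When $a$ or $b$ is $0$, it is the vanishing relation $(\cK,(c,-c,\beta))=0$ of \cite{KT}. In the remaining case it is the blow-up relation of \cite{KT}.
\end{proof}

We need the consequences of \textbf{(B)} in higher codimension (cf.\ \cite[Prop.\ 7.5]{KT}), which we express with fans. Fix $\cK$, a lattice $M$, and a homomorphism $\phi\colon M\to A_{\cK}$. For a sublattice $M'$, let $\cK_{M'}$ be the fiber product over $\cK$ of the $\cK_{\phi(m)}$, for $m$ in a basis of $M'$. Over $\cG$ it compactifies the $\Hom(M',\G_m)$-torsor classified by $\phi|_{M'}$. By Lemma \ref{lem.relative}, it is independent of the basis up to birational equivalence over $\cK$.

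Let $\tau\subset\Hom(M,\R)$ be a smooth cone with primitive generators $e_1,\dots,e_r$. Choose $m_i\in M$ with $e_i(m_j)=\delta_{ij}$, and put
\[ \sym(\tau)=\big(\cK_{M\cap\tau^\perp},(\phi(m_1),\dots,\phi(m_r))\big). \]
This does not depend on the choice, since $\phi(M\cap\tau^\perp)$ pulls back to zero.

\begin{lemm}
\label{lem.fan}
Let $\Sigma'$ be the star subdivision of a smooth fan $\Sigma$ at the sum $v=e_1+\dots+e_j$ of the generators of one of its cones. For every $\tau\in\Sigma$,
\[ \sym(\tau)=\sum_{\tau'}\sym(\tau'), \]
where $\tau'$ runs over the cones of $\Sigma'$ with relative interior contained in that of $\tau$.
\end{lemm}

\begin{proof}
Call a smooth subdivision \emph{additive} if it has this property. The case $j=1$ is trivial. For $j=2$, a cone $\langle e_1,e_2,\dots\rangle$ is replaced by
\[ \langle v,e_2,\dots\rangle,\qquad\langle e_1,v,\dots\rangle,\qquad\langle v,\dots\rangle, \]
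and these give the three terms of \textbf{(B)}.

For $j\ge3$ we use induction. Put $v'=v-e_j$. Subdividing $\Sigma$ at $v'$ and then at $v=v'+e_j$ gives the same fan $\Sigma''$ as subdividing $\Sigma'$ at $v'$. So $\Sigma''$ is an additive subdivision of both $\Sigma$ and $\Sigma'$. Hence $\Sigma'$ is an additive subdivision of $\Sigma$.
\end{proof}

\section{Birational invariants of stacks}
\label{sec.invariants}

Let $x$ be a point, not necessarily closed, of a smooth stack $\cX$. We denote by $\cG_x$ its residual gerbe, by $H_x$ its geometric stabilizer, and by $\cK_x$ a resolution of its closure. The normal bundle of the smooth locus of the closure restricts to a vector bundle $\cN_x$ on $\cG_x$.

\begin{defi}
\label{def.class}
A smooth stack $\cX$ of dimension $n$ is \emph{split} if every $\cN_x$ is a sum of line bundles. In that case, with $\alpha_x$ the sequence of their classes, we put
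\[ \sym(x)=(\cK_x,\alpha_x),\qquad [\cX]=\sum_{x}\sym(x)\in\cBurn_n^+. \]
\end{defi}

By \textbf{(Z)}, a point contributes only if $\cN_x$ has no nonzero $H_x$-invariants. These points are the generic points of the strata where the stabilizer has constant order. So the sum is finite.

\begin{lemm}
\label{lem.split}
Every smooth stack has a split resolution. Every resolution of a split stack is split.
\end{lemm}

\begin{proof}
A smooth irreducible stack is an \'etale gerbe over an orbifold. By the theorem of Bergh and Rydh \cite{BR}, \cite[Prop.\ 5.3]{KT}, a sequence of blow-ups in smooth centers makes the orbifold \emph{divisorial}: it then carries line bundles on whose sum all stabilizers act faithfully. We pull back the gerbe to this orbifold. At any point $x$ the group $H_x^\circ$ acts trivially on those line bundles, so it maps trivially to the stabilizer in the orbifold. Hence it acts trivially on $\cN_x$.

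Now let $\cX'\to\cX$ be a resolution of a split stack, with $x'$ mapping to $x$. Then $H^\circ_{x'}\subset H^\circ_x$. The finite group $H_x^\circ$ acts trivially on the residue field and the cotangent space of the strict henselization $R$ of $\cX$ at $x$, hence on $R$. It therefore acts trivially on the modification $\cX'\times_{\cX}\Spec(R)$. So $H_{x'}^\circ$ acts trivially on $\cN_{x'}$.
\end{proof}

\begin{theo}
\label{thm.invariance}
Let $\cX$ and $\cY$ be split smooth stacks of dimension $n$ over a field of characteristic zero. Then $\cX\sim\cY$ if and only if
\[ [\cX]=[\cY] \]
in $\cBurn^+_n$.
\end{theo}

\begin{proof}
Pairs with empty sequence do not occur in \textbf{(Z)} or \textbf{(B)}. They generate a direct summand, free on the birational types of dimension $n$. Projecting to it shows that the class determines the birational type.

For the converse, by Theorem \ref{thm.wf} and Lemma \ref{lem.split} it suffices to treat the blow-up $\pi\colon\cX'\to\cX$ of a smooth substack $\cW$. We show that for every point $x$ of $\cX$,
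\begin{equation}
\label{eqn.pointwise}
\sum_{\pi(x')=x}\sym(x')=\sym(x).
\end{equation}
For $x\notin\cW$ this is \textbf{(I)}.

For $x\in\cW$ we have $\cN_x\cong P\oplus Q$, where $P$ is the restriction of $\cN_{\cW/\cX}$ and $Q$ is the normal bundle of $x$ in $\cW$. Both are sums of line bundles, say with classes $a_1,\dots,a_j$ and $a_{j+1},\dots,a_r$. The pre-image of $\cG_x$ is $\PP(P)$, and its normal bundle is an extension of $\cO(-1)$ by $Q$.

For $\emptyset\ne I\subseteq\{1,\dots,j\}$, let $O_I\subset\PP(P)$ be the locus where exactly the coordinates in $I$ are nonzero. Choose $i_0\in I$. Then $O_I$ is the torus torsor over $\cG_x$ given by the classes $a_i-a_{i_0}$, $i\in I\setminus\{i_0\}$. It has constant stabilizer. At a point $x'\in O_I$ other than the generic point, the normal bundle within $O_I$ is thus nonzero with trivial action, and $\sym(x')=0$. At the generic point the normal characters are
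\[ a_{i_0},\qquad (a_i-a_{i_0})_{i\le j,\ i\notin I},\qquad (a_i)_{i>j}. \]

Take $\cK=\cK_x$ and $M=\Z^r$, with $\phi$ given by the $a_i$. The positive orthant has symbol $\sym(x)$. By Lemma \ref{lem.relative}, the symbol of the generic point of $O_I$ is that of the cone spanned by $e_1+\dots+e_j$ and the $e_i$ with $i\notin I$. These are exactly the cones of the star subdivision that meet the open orthant. So \eqref{eqn.pointwise} follows from Lemma \ref{lem.fan}.
\end{proof}

Every reduced stack of pure dimension $n$ now has a class, that of any split resolution. When $k$ contains all roots of unity and $\cX$ is a divisorial projective orbifold, Definition \ref{def.class} agrees term by term with \cite[Defn.\ 7.3]{KT}. By Proposition \ref{prop.summand}, Theorem \ref{thm.invariance} therefore contains \cite[Thm.\ 8.1]{KT}.

\section{Teardrops}
\label{sec.teardrops}

We view $\PP(1,p)$ as the $p$th root stack of $\PP^1$ at $\infty$.

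\begin{defi}
A \emph{teardrop} of a proper stack $\cZ$ over $k$ is a representable morphism $\PP(1,p)_{\bar k}\to\cZ_{\bar k}$ with $p\ge2$.
\end{defi}

By spreading out, the existence of teardrops is unaffected by extension of $k$.

\begin{lemm}
\label{lem.teardrop}
The following hold for proper stacks.
\begin{itemize}
\item[$\mathrm{(i)}$] A stack $\cZ$ has no teardrops if and only if every morphism $\A^1_{\bar k}\to\cZ_{\bar k}$ extends to $\PP^1_{\bar k}$.
\item[$\mathrm{(ii)}$] Having no teardrops passes to products, and from the target of a representable morphism to its source.
\item[$\mathrm{(iii)}$] Having no teardrops is a birational invariant of smooth stacks.
\end{itemize}
\end{lemm}

\begin{proof}
By (E2) a morphism from $\A^1$ extends to $\PP(1,p)$ for some $p\ge1$. By (E3) the extension is representable when $p$ is minimal. Conversely, by (E1) the restriction of a teardrop to $\A^1$ does not extend to $\PP^1$. This proves (i), and (ii) is then clear.

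For (iii), let $\cZ'\to\cZ$ be a modification, where $\cZ$ is smooth and $\cZ'$ has no teardrops. A morphism $\A^1\to\cZ$ lifts to $\cZ'$ by Lemma \ref{lem.lift} and (E4), and so it extends. The other direction follows from (ii).
\end{proof}

\begin{exam}
\label{exa.none}
Let $G$ be a finite group. Since $\A^1_{\bar k}$ is simply connected, $BG$ has no teardrops. Hence no proper quotient $[X/G]$ has any, and no teardrop maps to a point of the coarse moduli space.

In particular, a stack has no teardrops if its coarse moduli space contains no rational curve over $\bar k$. Such a stack need not be a quotient by a finite group. A very general complex hypersurface of large degree in $\PP^4$ has no rational curves \cite{clemens}. Its root stacks along a smooth hyperplane section are simply connected, as the complement of the section is.
\end{exam}

Let $\cX$ be smooth and proper. We call an open and closed subgroup $N\subset\cI_{\cX}$ \emph{admissible} if one, equivalently every, resolution of $\cX\co N$ has no teardrops. The subgroup $\cI_{\cX}$ is admissible.

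If $N_1$ and $N_2$ are admissible, then so is $N_1\cap N_2$. Indeed,
\[ \cX\co(N_1\cap N_2)\to\cX\co N_1\times\cX\co N_2 \]
is representable, and both components send generic points to generic points. So a resolution of the source maps representably to a product of resolutions of the factors. As $\cI_{\cX}$ has finitely many components, there is a smallest admissible subgroup.

\begin{defi}
\label{def.flat}
We denote by $\cX^\flat$ the coarsening of $\cX$ by the smallest admissible subgroup.
\end{defi}

We have $\cX^\flat=\cX$ exactly when $\cX$ has no teardrops. The construction commutes with field extensions. Indeed, over $\bar k$ the smallest admissible subgroup is Galois invariant, and further extension creates no new open and closed substacks.

The next result is the basic tool for specialization. The local analysis at the nodes in its proof is the one familiar from twisted stable maps \cite{AV}.

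\begin{prop}
\label{prop.constancy}
Let $k$ be algebraically closed, and let $R$ be a regular local $k$-algebra with residue field $k$ and regular system of parameters $s$, $u$. Let $\cZ$ be a proper stack over $R$ whose closed fiber has no teardrops, and let $f\in\cZ(R[1/s])$. The following are equivalent:
\begin{itemize}
\item[(1)] $f$ extends to $\Spec R_{(s)}$;
\item[(2)] the restriction of $f$ to $u=0$ extends to $\Spec R/(u)$.
\end{itemize}
\end{prop}

\begin{proof}
Choose a sequence of blow-ups of closed points $T\to\Spec R$ after which $f$ induces a morphism to the coarse moduli space. Let $N$ be divisible by all the products $a|G|$, where $a$ is a multiplicity of the divisor of $s$ on $T$ and $G$ is a stabilizer of $\cZ$. Put $\sigma=s^{1/N}$, and let $Y$ be the normalization of $T$ in the fraction field of $R[\sigma]$. The group $\mu_N$ acts on $Y$.

\smallskip
\emph{Step 1: local structure.}
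Let $B$ be the strict henselization of $T$ at a closed point. In suitable parameters $x$, $y$ we have $s=x^a$ or $s=x^ay^b$. By (E2), $f$ gives a $G$-torsor over $B[1/s]$.

If $s=x^a$, the corresponding strict henselizations of $Y$ are isomorphic to $B[x^{a/N}]$. The torsor becomes trivial there by Abhyankar's lemma, so $f$ extends.

If $s=x^ay^b$, put $x_1=x^{a/N}$, $y_1=y^{b/N}$, and $m=\gcd(N/a,N/b)$. The corresponding strict henselizations of $Y$ are isomorphic to
\[ B[x_1,y_1]^{\mu_m},\qquad \zeta\cdot(x_1,y_1)=(\zeta x_1,\zeta^{-1}y_1),\qquad \sigma=x_1y_1. \]
So the curve $\sigma=0$ has a node. By Abhyankar's lemma the torsor is trivial over $B[x_1,y_1][1/s]$. On $Y$ it is thus induced from the displayed $\mu_m$-cover by a homomorphism $\mu_m\to G$. This cover is \'etale away from the node, and over each of the two branches it is totally ramified at the node.

Consequently $f$ extends to the complement of the nodes in $Y$. It extends across a node if and only if its restriction to one, equivalently to each, of the two branches does.

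\smallskip
\emph{Step 2: $f$ extends to $Y$.}
The scheme $Y$ is a normal modification of the regular surface $\Spec R[\sigma]$. So the curve $\sigma=0$ is a tree. Its components are the proper transform $C_0\cong\Spec R/(s)$ and projective lines over the closed point.

Consider the subgraph of the dual graph formed by the nodes where $f$ does not extend. If it is nonempty, then it has at least two vertices of valence one, and one of these is a projective line. The restriction of $f$ to that line is defined at all points but one. This contradicts Lemma \ref{lem.teardrop}(i).

So $f$ extends to $Y$, and by (E1) to a morphism
\[ g\colon[Y/\mu_N]\to\cZ. \]

\smallskip
\emph{Step 3: fixed points.}
Say that a $\mu_N$-fixed point of $Y$ is \emph{untwisted} if its stabilizer lies in $\ker(g)$. Let $C\cong\PP^1$ be an invariant component with distinct fixed points $q$ and $q'$, where $q$ is untwisted. We claim that $q'$ is untwisted.

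Since $\ker(g)$ is open and closed, it contains along all of $C$ the subgroup that acts trivially on $C$. This subgroup is the whole stabilizer away from $q$ and $q'$. By (E3), the restriction of $g$ to $[(C\setminus\{q'\})/\mu_N]$ factors through its coarse moduli space $\A^1$. The morphism from $\A^1$ extends to $C/\mu_N\cong\PP^1$. By (E1), the restriction of $g$ to $[C/\mu_N]$ factors through $C/\mu_N$, which proves the claim.

Let $q_0$ be the closed point of $C_0$, and $q_1$ that of the proper transform of $u=0$. Both are fixed. The shortest chain of projective lines joining them is unique, so its components are invariant and its nodes are fixed. By the claim, $q_0$ is untwisted if and only if $q_1$ is.

By (E1) and (E3), condition (2) says that $q_1$ is untwisted, and condition (1) says that the generic point of $C_0$ is untwisted. As $\mu_N$ acts trivially on $C_0$, the latter holds if and only if $q_0$ is untwisted.
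\end{proof}

\section{Specialization}
\label{sec.spec}

We first work over a smooth connected curve $S$ over $k$ with function field $K$, a point $0\in S(k)$, and an \'etale coordinate $t$ vanishing only at $0$. We allow ourselves to shrink $S$ around $0$. Fibers over $0$ carry the subscript $0$.

\begin{prop}
\label{prop.volume}
Let $\cX$ and $\cY$ be smooth and proper over $S$. If they have a common modification over $S$, then $\cX_0\sim\cY_0$.
\end{prop}

\begin{proof}
Let $\cW$ be smooth over $k$ and flat and proper over $S$, with special fiber $\sum d_i\cD_i$ supported on an snc divisor. For a nonempty set of indices $I$, let $\cD_I$ be the intersection of the $\cD_i$ with $i\in I$. We call its components \emph{strata}. Let $\cN_i$ be the normal bundle of $\cD_i$, and $\cN_i^\times$ the complement of its zero-section.

On the part of $\cD_I$ that meets no other $\cD_i$, the leading term of $t$ is a function
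\[ \omega_I\colon\prod_{i\in I}\cN_i^\times\to\G_m, \]
homogeneous of degree $d_i$ in the $i$th factor. The substack $\omega_I^{-1}(1)$ is smooth over $\cD_I$. Let $\cT_I$ be its closure in the fiber product over $\cD_I$ of the $\PP(\cO\oplus\cN_i)$. We put
\[ \Vol(\cW)=\sum_{I\ne\emptyset}(-1)^{|I|-1}\{\cT_I\} \]
in the free abelian group on birational types of integral proper stacks. Braces denote the sum of the types of the irreducible components. This is the formula of \cite[Defn.\ 9.1]{KT}, with each term compactified representably over $\cW$.

If $\cW$ is smooth over $S$, then $\Vol(\cW)=\{\cW_0\}$. By Theorem \ref{thm.wf} it remains to show that $\Vol$ is unchanged by blowing up a smooth irreducible $\cC\subset\cW$ that has normal crossing with the special fiber. Let $\cE$ be the exceptional divisor and $\cD'_i$ the proper transforms.

By Lemma \ref{lem.relative}, each term, before or after the blow-up, is determined by its generic gerbes and their morphisms to $\cW$. So the strata not contained in $\cC$ contribute the same as the new strata not contained in $\cE$. Put $J=\{i\mid\cC\subset\cD_i\}$. If $J$ is empty, there are no other strata.

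Suppose $J\ne\emptyset$. Fix a possibly empty set of indices $L$ disjoint from $J$, and a component of $\cC\cap\cD_L$, with generic gerbe $\cG$. Over $\cG$ choose a splitting
\[ \cN_{\cC/\cW}\cong V\oplus\bigoplus_{j\in J}\cN_j,\qquad V=\cN_{\cC/\cD_J}. \]
The new strata in $\cE$ that dominate this component are cut out by the $\cD'_i$ with $i\in A\cup L$. There is one for each $A\subseteq J$, except that $A=J$ is omitted when $V=0$.

On such a stratum, the normal bundles of $\cE$, of $\cD'_j$ for $j\in A$, and of $\cD'_l$ for $l\in L$ are $\cO(-1)$, $\Hom(\cO(-1),\cN_j)$, and $\cN_l$. A nonzero vector of $\cO(-1)$ has a component in $V$ and components in $\cN_j$ for $j\in J\setminus A$. Evaluating the homomorphisms on it gives elements of $\cN_j$ for $j\in A$. This identifies the domain of the new function $\omega$, over $\cG$, with
\[ V\times\prod_{i\in J\cup L}\cN_i^\times, \]
where the zero-section of $V$ is removed if $A=J$. The function itself becomes the pullback of $\omega_{J\cup L}$.

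All these strata therefore contribute the same class $\theta$, with signs $(-1)^{|A|+|L|}$. If $V\ne0$, the signs sum to zero, and no old stratum lies in $\cC$. If $V=0$, the sum is $(-1)^{|J|+|L|-1}\theta$. In that case the old strata in $\cC$ are the components of the $\cC\cap\cD_L$, and the sum is the contribution of the chosen one.
\end{proof}

Two smooth models of the same stack need not have a common modification; see \cite[Exa.\ 9.4]{KT} and Section \ref{sec.failure}. The next result will supply one when there are no teardrops.

\begin{prop}
\label{prop.extend}
Let $\cX$ be smooth and proper over $S$, and let $\cZ$ be proper over $S$, such that $\cZ_0$ has no teardrops. Let $f\colon\cX\dashrightarrow\cZ$ be a rational map over $S$ that becomes a morphism on a modification of $\cX_K$. After adjoining a root of $t$ and shrinking $S$, the following hold.
\begin{itemize}
\item[$\mathrm{(i)}$] There is a resolution $\cW\to\cX$ on which $f$ becomes a morphism $g\colon\cW\to\cZ$.
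\item[$\mathrm{(ii)}$] There is an open and closed subgroup $M\subset\cI_{\cX}$ with $\ker(g)=M_{\cW}$.
\end{itemize}
\end{prop}

\begin{proof}
By (E2) and Abhyankar's lemma, after adjoining a root of $t$ the map $f$ is defined at the generic points of $\cX_0$ (cf.\ \cite{BV}). This base change does not alter special fibers.

Resolving a model of the graph \cite[Prop.\ 4.3(ii)]{KT}, we obtain a smooth stack $\cW$ with a representable proper morphism
\[ (\pi,g)\colon\cW\to\cX\times_S\cZ, \]
where $\pi$ is birational and $g$ extends $f$. We prove three assertions.
\begin{itemize}
\item[(a)] The kernel of $\pi$ is trivial over $0$.
\item[(b)] Over $0$, the kernel of $g$ is a union of fibers of $\cI_{\cW}\to\cI_{\cX}$.
\item[(c)] Over $0$, the image $M$ of $\ker(g)$ in $\cI_{\cX}$ is closed under multiplication.
\end{itemize}
By properness, each then holds over a neighborhood of $0$. Assertion (a) gives (i). By (b) and Lemma \ref{lem.lift}, $M$ is open and closed with $M_{\cW}=\ker(g)$, so (c) gives (ii). The assertions concern geometric points, and we assume that $k$ is algebraically closed.

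\smallskip
(a) Suppose that $(w,h)\in\ker(\pi)$ lies over $0$, with $h\ne1$. Then $(w,h)\notin\ker(g)$. Take a generic arc through $(w,h)$. By \eqref{eqn.arc} it gives a morphism $\gamma\colon\Spec k[[s]]\to\cX$ that sends the open point to a generic point, and for which $f\circ\gamma$ does not extend to $\Spec k[[s]]$.

Choose \'etale coordinates $t,x_1,\dots,x_n$ at the center of $\gamma$, and write $\gamma=(t(s),x_1(s),\dots,x_n(s))$. These series are algebraically independent over $k$. Define
\[ \Gamma\colon\Spec k[[s,u]]\to\cX,\qquad\Gamma=(t(s)+u,x_1(s),\dots,x_n(s)). \]

The rational map $f\circ\Gamma$ is defined at every point of codimension one. Indeed, the generic point of the curve $t(s)+u=0$ maps to a generic point of $\cX_0$, by the independence of the $x_i(s)$. Every other point of codimension one, including that of $s=0$, maps to $\cX_K$. There we use (E4) to lift to the given modification.

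Proposition \ref{prop.constancy}, applied to the pullback of $\cZ$, now shows that $f\circ\gamma$ extends. This is a contradiction.

\smallskip
(b) Let $(w_0,h_0)$ and $(w_1,h_1)$ lie over the same point $(x,h)$ of $\cI_{\cX_0}$, with $h$ of order $e$. Take generic arcs $\gamma_0$ and $\gamma_1$ through them. The completion of $\cX$ at $x$ is the quotient of a formal affine space by a linear action of the stabilizer. In these coordinates $\pi\circ\gamma_i$ is a vector $v_i(\sigma)$ of power series without constant term. After translating by an element of the stabilizer, we have $v_i(\zeta_e\sigma)=h\,v_i(\sigma)$.

The vector
\[ (1-u)\,v_0(\sigma)+u\,v_1(\sigma) \]
satisfies the same identity. It defines a morphism $[\Spec k[u][[\sigma]]/\mu_e]\to\cX$. Put $B=k[u][[s]]$. We obtain $\Spec B\to S$ and $\Spec B[1/s]\to\cX$. The ring $B[1/s]$ is regular of dimension one, so by (E4) the second morphism lifts to $\cW$. At $u=i$ the lift is the open point of $\gamma_i$.

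Compose with $g$, and apply Proposition \ref{prop.constancy} to the localization of $B$ at $(s,u-i)$. By \eqref{eqn.arc}, we have $(w_i,h_i)\in\ker(g)$ if and only if the composite extends to $\Spec B_{(s)}$. This condition does not depend on $i$.

\smallskip
(c) Let $x\in\cX_0(k)$. The set $M_x$ is stable under conjugation and taking powers. Given $h$, $h'\in M_x$, let $G=\langle h,h'\rangle$. By the Riemann existence theorem there is a $G$-cover $C\to\PP^1$, unramified away from $0$, $1$, $\infty$, whose inertia groups at these points are generated by conjugates of $h$, $h'$, $hh'$.

By Lemma \ref{lem.lift} and (E4), the morphism
\[ [C/G]\to BG\to\cX \]
lifts to $\cW$. By (b), the composite of the lift with $g$ kills all stabilizers over $\A^1$. So it gives a morphism $\A^1\to\cZ_0$, and this extends to $\PP^1$. By (E1) the composite also kills the stabilizer over $\infty$. Hence $hh'\in M_x$.
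\end{proof}

\begin{theo}
\label{thm.spec}
Let $\fo$ be a DVR with fraction field $K$ and residue field $k$ of characteristic zero. Let $\cX$ and $\cY$ be smooth proper DM stacks over $\fo$ of relative dimension $n$, with $\cX_K\sim\cY_K$.
\begin{itemize}
\item[$\mathrm{(i)}$] If $\cY_k$ has no teardrops, then $\cX_k\sim\cY_k$. Equivalently, $[\cX_k]=[\cY_k]$ in $\cBurn_n^+$.
\item[$\mathrm{(ii)}$] In all cases, $\cX_k^\flat\sim\cY_k^\flat$.
\end{itemize}
\end{theo}

\begin{proof}
\emph{Reduction to a curve.}
The families come from smooth proper families over a finitely generated $\Q$-subalgebra $A\subset\fo$ that contains a uniformizer. We may assume that the birational equivalence is defined over the fraction field of $A$. By resolution of singularities and the valuative criterion, we may take $A$ regular.

Let $\mathfrak p\subset A$ be the center of $\fo$, with residue field $\kappa\subset k$. The $\mathfrak p$-adic order on $A_{\mathfrak p}$ is a divisorial valuation, whose residue field $\kappa'$ is purely transcendental over $\kappa$. It suffices to prove the theorem for its valuation ring. Indeed, a birational equivalence over $\kappa'$ spreads out, and at a general $\kappa$-point of affine space it gives one over $\kappa$. Both the hypothesis of (i) and the operation $\flat$ are compatible with field extension.

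This valuation ring is the local ring of a closed point on a smooth curve over a field. After a finite extension of that field, we are in the situation of $(S,0)$ above. Each connected component of $\cI_{\cX}$ is smooth and proper over $S$, since fixed loci of finite groups in smooth families are smooth. So an open and closed substack of $\cI_{\cX}$ is determined by any one of its fibers. The same holds for $\cY$.

Let $\cV$ be a common resolution of $\cX_K$ and $\cY_K$. We are free to replace it by a further resolution.

\smallskip
\emph{Proof of} (i).
Apply Proposition \ref{prop.extend} with $\cZ=\cY$. We may assume that $\cV$ maps to $\cW_K$. Then $M_{\cV}$ is the kernel of $\cV\to\cY_K$, which is trivial. By Lemma \ref{lem.lift}, $M_K$ is trivial, and hence so is $M$. Thus $g$ is representable, and $\cW$ is a common modification of $\cX$ and $\cY$. We conclude by Proposition \ref{prop.volume} and Theorem \ref{thm.invariance}.

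\smallskip
\emph{Proof of} (ii).
Pass to an \'etale neighborhood of $0$ with the same residue field, over which the components of $\cI_{\cX}$ and $\cI_{\cY}$ have connected special fibers. After shrinking, the smallest admissible subgroups for $\cX_0$ and $\cY_0$ extend to open and closed subgroups $M\subset\cI_{\cX}$ and $N\subset\cI_{\cY}$.

By (E3) and linearization of the stabilizer actions, any coarsening of $\cX$ or $\cY$ is \'etale locally the product of $S$ with a quotient of affine space by a finite group. So its functorial resolution is smooth over $S$ and restricts to a resolution of the special fiber.

Let $\cZ$ be this resolution of $\cY\co N$. Then $\cZ_0$ has no teardrops, and we may assume that $\cV$ maps to $\cZ_K$. Proposition \ref{prop.extend}, applied to $\cX\dashrightarrow\cZ$, gives $\cW$ and a subgroup $M'\subset\cI_{\cX}$. We may assume that $\cV$ maps to $\cW_K$, and then
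\[ M'_{\cV}=\ker(\cV\to\cZ_K)=N_{\cV}. \]
So $\cV\co N_{\cV}$ is a common modification of the generic fibers of $\cX\co M'$ and $\cY\co N$. Part (i), applied to their resolutions, gives
\begin{equation}
\label{eqn.flat}
\cX_0\co M'_0\sim\cY_0^\flat.
\end{equation}

In particular $M'_0$ is admissible. So $M\subset M'$, and $M_{\cV}\subset N_{\cV}$. The last inclusion is insensitive to extension of $K$ and, by Lemma \ref{lem.lift}, to further resolution of $\cV$. By symmetry the opposite inclusion also holds. Thus $M_{\cV}=M'_{\cV}$, and $M=M'$. Now \eqref{eqn.flat} is the assertion.
\end{proof}

\begin{rema}
For constant families, (ii) shows that the birational type of $\cX^\flat$ depends only on that of $\cX$. For schemes, (i) is the theorem of \cite{KoT}. By Example \ref{exa.none}, (i) applies whenever one of the two special fibers is a quotient by a finite group or has no rational curves on its coarse moduli space.
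\end{rema}

\section{Failure of specialization}
\label{sec.failure}

In this section $k$ is algebraically closed, $\fo=k[[t]]$, and $K=k((t))$.

\begin{theo}
\label{thm.infinite}
Let $X$ be a smooth projective variety of dimension $n\ge2$ and nonnegative Kodaira dimension. There are smooth families of projective orbifolds $\cX^{(m)}$ over $\fo$, for $m\ge0$, such that:
\begin{itemize}
\item the generic fibers $\cX^{(m)}_K$ are all birationally equivalent;
\item the special fibers $\cX^{(m)}_k$ have coarse moduli spaces birational to $X$;
\item no two of the special fibers are birationally equivalent.
\end{itemize}
In particular, no map $\cBurn_{n,K}\to\cBurn_{n,k}$, additive or not, sends $[\cX_K]$ to $[\cX_k]$ for every smooth family of projective orbifolds $\cX$.
\end{theo}

\begin{proof}
Fix $p\ge2$ and \'etale coordinates $y,x_2,\dots,x_n$ at a point of $X$. For each integer $c\ge0$, let $q_c$ be the section of $X_{\fo}$ through that point with $y=ct$ and $x_i=0$.

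Blow up $q_1$, then the lift of $q_2$, and so on up to $q_m$. The result $X^{(m)}$ is smooth and projective over $\fo$. Along the lift of $q_0$ it has coordinates
\[ y,\qquad x_i^{(m)}=x_i\Big/\prod_{c=1}^m(y-ct). \]
Let $\cX^{(m)}$ be the weighted blow-up of that section with weights $(1,p,\dots,p)$. Near the section it is the stack quotient of
\begin{equation}
\label{eqn.weighted}
\{\,y=wy',\quad x_i^{(m)}=w^px'_i,\quad (y',x'_2,\dots,x'_n)\ne0\,\}
\end{equation}
by $\G_m$, acting on $w$, $y'$, $x'_i$ with weights $-1$, $1$, $p$. This is a smooth family of projective orbifolds.

Over $K$ the points $q_c$ are distinct, and $\prod_c(y-ct)$ is a unit at $q_0$. So $\cX^{(m)}_K$ is the ordinary blow-up of $\cX_K^{(0)}$ at $q_1,\dots,q_m$. The generic fibers are therefore birationally equivalent.

Call a divisorial valuation $v$ of $k(X)$ \emph{stacky} for $\cX_k^{(m)}$ if the morphism $\Spec k(X)\to\cX_k^{(m)}$ does not extend to the valuation ring. Fix $r>0$ with $H^0(X,rK_X)\ne0$, and put
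\[ \delta_m=\min\{\ord_v(\omega)\mid v\text{ stacky for }\cX_k^{(m)},\ 0\ne\omega\in H^0(X,rK_X)\}. \]
Here $\ord_v$ is the order of vanishing of a pluricanonical form along the divisor $v$ on a smooth model. A birational equivalence preserves regular pluricanonical forms and, by (E4), stacky valuations. So it suffices to show that $\delta_m$ is strictly increasing.

Let $z_m\in X_k^{(m)}$ be the center of the weighted blow-up, and $v_m$ the valuation of the ordinary blow-up of $z_m$. Every stacky valuation is centered at $z_m$. The valuation $v_m$ is stacky. Otherwise \eqref{eqn.weighted} would have a solution in its valuation ring, with $v_m(w)>0$, whereas $v_m(x_2^{(m)})=1<p$.

For every divisorial $v$ centered at $z_m$ we have
\[ \ord_v(\omega)\ge\mult_{z_m}(\omega)+r(n-1)=\ord_{v_m}(\omega). \]
Hence $\delta_m=\min_\omega\ord_{v_m}(\omega)$. The point $z_{m+1}$ lies on the divisor $v_m$, so $\mult_{z_{m+1}}(\omega)\ge\ord_{v_m}(\omega)$. Thus $\delta_{m+1}\ge\delta_m+r(n-1)$.
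\end{proof}

\begin{theo}
\label{thm.sharp}
For a proper stack $\cZ$ over $k$, the following are equivalent.
\begin{itemize}
\item[(1)] The stack $\cZ$ has no teardrops.
\item[(2)] The implication \eqref{eqn.S} holds for all smooth proper $\cX$ and $\cY$ over $\fo$ such that $\cY_k$ admits a representable morphism to $\cZ$.
\end{itemize}
\end{theo}

\begin{proof}
Lemma \ref{lem.teardrop}(ii) and Theorem \ref{thm.spec} show that (1) implies (2). For the converse it suffices to give, for each $p\ge2$, a counterexample to \eqref{eqn.S} with $\cY_k=E\times\PP(1,p)$, where $E$ is an elliptic curve.

Let $0\ne\xi\in H^1(E,\cO_E)$. For $\lambda\in\fo$ let
\[ 0\to\cO\to V_\lambda\to\cO\to0 \]
be the extension on $E_{\fo}$ with class $\lambda\xi$. The subbundle gives a section $D_\lambda\subset\PP(V_\lambda)$. Let $\cX$ and $\cY$ be the $p$th root stacks of $\PP(V_\lambda)$ along $D_\lambda$, for $\lambda=1$ and $\lambda=t$ respectively. Rescaling the subbundle shows that $\cX_K\cong\cY_K$, and we have $\cY_k=E\times\PP(1,p)$.

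Suppose $\cX_k\sim\cY_k$. The induced birational map $E\times\PP^1\dashrightarrow\PP(V_1)_k$ preserves the rulings. It is not an isomorphism, since $(V_1)_k$ is indecomposable. So it contracts a fiber.

The corresponding curve $\PP(1,p)\subset\cY_k$ is a divisor, so a common modification is an isomorphism over its generic point. By (E4) the curve lifts to the modification. We obtain a teardrop of $\cX_k$ that maps to a point of the coarse moduli space, contrary to Example \ref{exa.none}.
\end{proof}

Theorem \ref{thm.sharp} concerns all stacks that are representable over $\cZ$. We do not claim that each individual stack with a teardrop is a special fiber in a counterexample.

\begin{rema}
The range $n\ge2$ in Theorem \ref{thm.infinite} is exact. An orbifold curve with a teardrop is not a quotient by a finite group, so by \cite{BN} it is $\PP^1$ with at most two orbifold points. Such a curve is determined by the orders of these points. The genus and the orders are constant in smooth proper families. Together with Theorem \ref{thm.spec}, this gives \eqref{eqn.S} for all orbifold curves.
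\end{rema}

\end{document}
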